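# Exact radiation pressure of a quantum pulse and the limits of optical pulling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light pushes an atom that absorbs it and can pull an atom that it stimulates to emit. To second order in the coupling, the two impulses have equal magnitude. We determine the mean impulse to all orders, within the rotating-wave and Markov approximations, for a beam in an arbitrary quantum state. We show that it is fixed by the response of a ground-state atom to the same pulse played backwards, and that the push exceeds the pull for every state but the vacuum. If the atom has inversion $w>0$ and the beam places $n$ photons on average in the dipole mode, the pull is at most $nw^2/(1+nw)$ local photon momenta. For each photon number we find the unique state of the dipole mode that reaches this limit. In particular, the shortest effective lifetime that $N$ photons can give an excited atom is exactly $1/[(N+1)\Gamma]$. For bright beams of any fixed dipole overlap, we obtain the optimal pull with its exact leading correction, and show that squeezed light outperforms every classical pulse.

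## 1. Introduction

Radiation pressure usually drives matter away from a light source, but amplifying matter can be drawn towards it [1]. Arya, Batra, Lochan and Goyal [2] studied this effect for a two-level atom in a quantized free-space field. For Fock and coherent pulses they found that the pull on an excited atom is equal and opposite to the push on a ground-state atom. Both grow linearly with the photon number, and an ensemble is pulled whenever it is inverted. Their calculation stops at second order in the coupling, so it omits saturation, decay during the pulse and reabsorption.

More is known about stimulated emission itself. Rephaeli and Fan [3] and Valente *et al.* [4] solved the one-photon problem in a waveguide. Among exponential pulses, the best one halves the effective lifetime of a perfectly coupled atom [4]. Prescribed multiphoton pulses can be treated without perturbation theory [5,6], recently also in free space [7]. For coherent pulses, Monsel *et al.* [8] bounded the extracted work by the atom's ergotropy, which does not depend on the photon number, and optimized pulse shapes numerically. These works do not determine the optimum over quantum states of light.

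In this paper we derive an exact law for the impulse and use it to optimize over all temporal quantum states of a beam, including entangled multiphoton states. Time reversal is known to relate absorption to spontaneous emission [9]. Our law is a different, nonlinear relation, valid for every photon number and inversion. It contains the result of [2] as its lowest order.

## 2. Momentum transfer and the reversed pulse

Consider an atom at rest at the origin, with levels $|g\rangle,|e\rangle$, frequency $\omega_0=ck_0$, decay rate $\Gamma$ and dipole moment $\mathbf d$ along $z$. At $t=0$ it is prepared in an incoherent mixture with excited population $(1+w)/2$, where $-1\le w\le1$.

We use the rotating-wave and Markov approximations, appropriate when $\Gamma$, the bandwidth and the Rabi frequency are small compared with $\omega_0$. Results called exact are exact in this model. A photon is labelled by its arrival time $t>0$, its direction $\hat{\mathbf k}$ and its polarization, and carries momentum $\hbar k_0\hat{\mathbf k}$. The interaction is [10,11]

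$$
H_I=i\hbar\sqrt\Gamma\,[\,b^\dagger(t)\sigma_--\sigma_+b(t)\,],\qquad [b(t),b^\dagger(t')]=\delta(t-t'). \tag{1}
$$

Here $b$ annihilates photons in the dipole mode $\mathbf u=\sqrt{3/8\pi}\,[\hat{\mathbf z}-(\hat{\mathbf z}\cdot\hat{\mathbf k})\hat{\mathbf k}]$. We write $\langle\mathbf u,\mathbf f\rangle=\int d\Omega\,\mathbf u^*\!\cdot\mathbf f$.

By a *beam* we mean a field whose photons share one normalized angular profile $\mathbf f$, with annihilation operator $a(t)$. Its temporal state is arbitrary, with finite mean photon number $\bar N$, and is initially uncorrelated with the atom. Choosing the phase of $\mathbf f$ suitably, define

$$
\sqrt\beta=\langle\mathbf u,\mathbf f\rangle>0,\qquad n=\beta\bar N,\qquad 
\boldsymbol\xi=\frac{\langle\mathbf u,\hat{\mathbf k}\,\mathbf f\rangle}{\langle\mathbf u,\mathbf f\rangle}. \tag{2}
$$

Thus $b=\sqrt\beta\,a+\sqrt{1-\beta}\,a_\perp$, where the mode $a_\perp$ is initially empty.

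The beam's mode function obeys $\nabla\ln E_z=ik_0\boldsymbol\xi$ at the atom. We place the atom at a stationary point of $|E_z|$, such as a focus, so that there is no gradient force. Then $\boldsymbol\xi$ is real and $\hbar k_0\boldsymbol\xi$ is the local photon momentum. The narrowband pulses of [2] are beams of this kind, with $\boldsymbol\xi\simeq\hat{\mathbf x}$.

If $p(t)$ is the excited population, the mean momentum given to the atom is (Appendix A)

$$
\Delta\mathbf P=-\hbar k_0\boldsymbol\xi\,G,\qquad G=p(0)-\Gamma\int_0^\infty p(t)\,dt. \tag{3}
$$

This is the usual relation between force and population for a classical drive [12], here for any state of the beam. We call $G$ the *pull*. A negative $G$ is a push.

To evaluate $G$, consider a second experiment. An atom in its **ground state** receives the same photons in the opposite order, meeting the label $t=\infty$ first and $t=0$ last. Let $q(t)$ be its excitation probability once it has met all labels above $t$, and put

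$$
\mu=q(0),\qquad M=\Gamma\int_0^\infty q(t)\,dt. \tag{4}
$$

Our first result, proved in Appendix B, is that for every state of the beam and every $w$,

$$
\boxed{\,G=w\mu-M\,}. \tag{5}
$$

Neither $\mu$ nor $M$ depends on $w$, and $M>0$ unless the beam is empty (Appendix C). A pulse therefore pulls well when its reverse leaves an atom excited at the end, while keeping it unexcited for as long as possible.

## 3. Largest pull for various field states

In this section $0<w\le1$.

### 3.1 Arbitrary states and number states

The two aims just described conflict. Appendix C shows that every state obeys

$$
nM\ \ge\ \big(1-\sqrt{1-\mu}\big)^2. \tag{6}
$$

If $P_K$ is the probability of $K$ incoming photons in the dipole mode, it also gives our second result,

$$
\boxed{\,G\ \le\ \sum_K P_K\frac{Kw^2}{1+Kw}\ \le\ \frac{nw^2}{1+nw}\,}. \tag{7}
$$

For each $K\ge1$, exactly one $K$-photon state of the dipole mode has $G=Kw^2/(1+Kw)$. Its wavefunction is

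$$
\psi_K\propto\exp\Big[-\Gamma\Big(\frac1w+\frac K2\Big)\sum_j t_j-\frac\Gamma2\sum_{i<j}|t_i-t_j|\Big],\qquad t_j>0. \tag{8}
$$

For $K\ge2$ the arrival times are entangled, so no Fock state of a single temporal mode reaches this value. The pair factor is that of the multiphoton bound states of waveguide QED [13]. The whole function has the form of the Bethe state of attractive bosons bound to a wall [14].

For $w=1$, Eqs. (3) and (7) bound the effective lifetime:

$$
\int_0^\infty p(t)\,dt\ \ge\ \frac1{(1+n)\Gamma}. \tag{9}
$$

At $\beta=1$, the state $\psi_N$ gives equality for every $N$. Einstein's rate equation suggests this factor, although the atom does not obey a rate equation [4]. Equation (9) shows that the factor is nevertheless the exact optimum over all states.

A perfect dipole wave has $\boldsymbol\xi=0$, so the case $\beta=1$ concerns the lifetime only. There are, however, beams with $\boldsymbol\xi\ne0$ for every $\beta<1$ (Section 4). Prepared in the state $\psi_N$, they approach equality in (7) as $\beta\to1$.

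### 3.2 Single photon

For one photon $P_1=\beta$, and the first bound in (7) is attained at every overlap:

$$
G_{\max}=\frac{\beta w^2}{1+w}. \tag{10}
$$

The optimal photon has amplitude $\sqrt\Delta\,e^{-\Delta t/2}$ with $\Delta=(1+2/w)\Gamma$. For $w=1$ this is the pulse of [4], which is thus optimal among all shapes.

### 3.3 Bright quantum and classical pulses

Let $G_{\rm qu}$ be the supremum of $G$ over all states of the beam with mean photon number at most $\bar N$. Let $G_{\rm cl}$ be the same supremum over mixtures of coherent states. Our third result is that, for fixed $\beta$ and $w$, as $n=\beta\bar N\to\infty$,

$$
\boxed{\,G_{\rm qu}=w-\frac{C\big((1-\beta)w\big)+o(1)}{n},\qquad 
G_{\rm cl}=w-\frac{C(w)+o(1)}{n}\,}, \tag{11}
$$

where

$$
\sqrt{C(\kappa)}=\int_0^{\pi/2}\!\sin x\sqrt{1+\kappa\sin^2x}\;dx
=\frac12+\frac{1+\kappa}{2\sqrt\kappa}\arctan\sqrt\kappa . \tag{12}
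$$

Appendix D proves that no state does better, and Appendix E constructs states that reach these values.

The function $C$ increases strictly from $C(0)=1$ to $C(1)=(1/2+\pi/4)^2\simeq1.65$. Nonclassical light therefore has an advantage at every overlap. For $w=1$ and $\beta=1/2$, classical light needs about 24% more photons to come equally close to the full recoil. The advantage comes from squeezing, which is known to improve Rabi rotations in a single mode [15].

## 4. Push and pull experienced by the atom

### Excited and ground-state atoms

Setting $w=\mp1$ in (5) gives

$$
\Delta\mathbf P^g=\hbar k_0\boldsymbol\xi\,(\mu+M),\qquad 
\Delta\mathbf P^e=-\hbar k_0\boldsymbol\xi\,(\mu-M). \tag{13}
$$

The push exceeds the pull by $2M>0$ local photon momenta. For an exponential single photon, Eq. (C.2) gives $\mu=4\beta\Gamma\Delta/(\Gamma+\Delta)^2$ and $M=\mu\Gamma/\Delta$. The ratio of pull to push is then $(\Delta-\Gamma)/(\Delta+\Gamma)$, so a long photon pushes even an excited atom. At $\beta=w=1$ these values reproduce the lifetime formula of [4].

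For a Fock or coherent pulse with normalized envelope $h(t)$, expansion in $\Gamma$ gives $\mu=\Gamma n|\int h\,dt|^2+O(\Gamma^2)$ and $M=O(\Gamma^2)$. The resonant Gaussian packet of [2], of width $\sigma\ll k_0$, has $\beta\simeq3\sigma^2/k_0^2$ and $|\int h\,dt|^2=\sqrt{2\pi}/(c\sigma)$. With $\Gamma=|\mathbf d|^2k_0^3/(3\pi\hbar\epsilon_0)$, the leading order of (13) is

$$
\Delta\mathbf P^e\simeq-\Delta\mathbf P^g\simeq-\frac{2|\mathbf d|^2k_0^2\bar N\sigma}{\sqrt{2\pi}\,c\,\epsilon_0}\,\hat{\mathbf x}, \tag{14}
$$

which is the result of [2], including its prefactor.

### Atomic ensemble

Suppose that $n_0$ independent atoms each see the same pulse, and that a fraction $\chi$ is excited. Their total impulse is

$$
\Delta\mathbf P_{\rm net}=n_0\hbar k_0\boldsymbol\xi\,[(1-2\chi)\mu+M]. \tag{15}
$$

No state of the beam pulls an ensemble with $\chi\le1/2$, and inversion alone is not enough. Pulling occurs exactly when $\mu>0$ and

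$$
\chi>\frac12+\frac M{2\mu}. \tag{16}
$$

By (6), this threshold is at least $1/2+\mu/(8n)$.

### Dependence on the beam profile

The dipole pattern has $\langle\mathbf u,\hat{\mathbf k}\,\mathbf u\rangle=0$ and $\langle\mathbf u,\hat k_i\hat k_j\mathbf u\rangle={\rm diag}(2/5,2/5,1/5)$. The Cauchy–Schwarz inequality gives $|\boldsymbol\xi|^2\le2(1-\beta)/(5\beta)$, with equality for

$$
\mathbf f=\sqrt\beta\,\mathbf u+\sqrt{5(1-\beta)/2}\;\hat k_x\mathbf u .
$$

Since $1+\beta m\ge2\sqrt{\beta(1-\beta)(1+m)}$ for $m\ge0$, Eq. (7) bounds the pulling impulse for all profiles at once:

$$
\hbar k_0|\boldsymbol\xi|\,G\ \le\ \hbar k_0\,\frac{\bar Nw^2}{\sqrt{10(1+\bar Nw)}},\qquad w>0. \tag{17}
$$

For one photon and $w=1$, Eq. (10) gives the exact maximum $\hbar k_0/\sqrt{40}$, attained at $\beta=1/2$.

## 5. Discussion and Conclusions

We have expressed the radiation pressure of an arbitrary quantum pulse through two numbers belonging to the reversed pulse. The term $w\mu$ has the symmetry found in [2]. The term $M$, absent at second order, always pushes. The trade-off between them gives the limit (7), its optimal states (8), and the exact factor $N+1$ for the lifetime.

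The optimum is determined for every photon number at $\beta=1$, for one photon at every $\beta$, and through order $1/n$ for bright pulses at every $\beta$. For finite $N\ge2$ and $\beta<1$, Eq. (7) is an upper bound, and we have not found the exact maximum. Initial atomic coherence, motion during the pulse and collective emission lie outside our treatment.

## Appendix A. Momentum transfer

We set $\Gamma=1$ in all appendices. The input–output relation [10] reads

$$
\mathbf b_{\rm out}(t,\hat{\mathbf k})=\mathbf b(t,\hat{\mathbf k})+\mathbf u(\hat{\mathbf k})\,\sigma_-(t).
$$

On the initial state of a beam, $\mathbf b(t,\hat{\mathbf k})$ acts as $\mathbf f(\hat{\mathbf k})a(t)$. The atom gains the momentum that the field loses, so

$$
\Delta\mathbf P=-\hbar k_0\int_0^\infty\!dt\,\Big\{2{\rm Re}\big[\langle\mathbf u,\hat{\mathbf k}\mathbf f\rangle\langle\sigma_+a\rangle\big]+\langle\mathbf u,\hat{\mathbf k}\mathbf u\rangle\,p\Big\}
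=-\hbar k_0\boldsymbol\xi\int_0^\infty\!2{\rm Re}\langle\sigma_+b\rangle\,dt. \tag{A.1}
$$

The Heisenberg equation gives

$$
\dot p=-p-2{\rm Re}\langle\sigma_+b\rangle. \tag{A.2}
$$

We have $|\langle\sigma_+b\rangle|^2\le p\,\langle b^\dagger b\rangle$ and $\int\langle b^\dagger b\rangle dt=n$. Hence $D=\int_0^Tp\,dt$ satisfies $D\le1+2\sqrt{nD}$ for every $T$, and

$$
\int_0^\infty p\,dt\le4n+2. \tag{A.3}
$$

Both $p$ and $\dot p$ are therefore integrable, so $p(\infty)=0$. Integrating (A.2) and substituting in (A.1) proves (3).

## Appendix B. The reversed pulse

First let the dipole mode be in a coherent state with amplitude $\alpha(t)$ supported in $[0,T]$. The atom then obeys the optical Bloch equations [16]. With $Z=2p-1$ and $s=\langle\sigma_-\rangle$,

$$
\dot Z=-(Z+1)-4{\rm Re}(\alpha^*s),\qquad \dot s=-\tfrac12s+\alpha Z, \tag{B.1}
$$

where $Z(0)=w$ and $s(0)=0$. In the reversed experiment, write $Y=2q-1$ and $r=\langle\sigma_-\rangle$. As functions of the same label $t$,

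$$
\dot Y=(Y+1)+4{\rm Re}(\alpha^*r),\qquad \dot r=\tfrac12r-\alpha Y, \tag{B.2}
$$

where $Y(T)=-1$ and $r(T)=0$. All terms containing the drive cancel in the combination

$$
\frac d{dt}\big[ZY-4{\rm Re}(sr^*)\big]=Z-Y=2(p-q). \tag{B.3}
$$

Integration from $0$ to $T$ yields

$$
p(0)-p(T)-\int_0^Tp\,dt=w\,q(0)-\int_0^Tq\,dt. \tag{B.4}
$$

Each side of (B.4) is the expectation of a bounded operator on the Fock space over $[0,T]$. A bounded operator is determined by its coherent-state expectations. Thus (B.4) holds for every state supported in $[0,T]$. The atom decays freely after $T$, so $p(T)=\int_T^\infty p\,dt$, and (5) follows for these states.

It remains to remove the restriction on the support. The excitation number is conserved and the initial atomic state is diagonal, so different photon numbers $K$ contribute independently. Fix $K$ and consider the linear maps from the incoming wavefunction to the evolved amplitudes. At fixed $t$ they are contractions. By (A.3), which applies to both experiments, the excited amplitude is also bounded in $L^2(dt)$, uniformly in $T$.

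Wavefunctions of bounded support are dense. Continuity therefore defines the reversed experiment for $T=\infty$ and extends (5) to the whole $K$-photon sector. The sum over $K$ converges by (A.3), because $n<\infty$.

## Appendix C. Calculations for number states

Take a normalized $K$-photon state of the dipole mode, with $K\ge1$. Write it as a function $\psi(S)$ of the set $S$ of arrival times, with norms taken over ordered times.

In the reversed experiment, let $g_t$ and $e_t$ be the field amplitudes accompanying $|g\rangle$ and $|e\rangle$. They have $K$ and $K-1$ arguments, respectively. The Schrödinger equation for (1) takes the integral form

$$
g_t(S)=\psi(S)+\sum_{s\in S,\ s>t}e_s(S\setminus s), \tag{C.1}
$$

$$
e_t(S)=-\int_t^\infty e^{-(s-t)/2}\,g_s(S\cup s)\,ds. \tag{C.2}
$$

Substituting (C.1) in (C.2) gives a finite recursion in the number of points of $S$ above $t$, so the solution is unique. By definition,

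$$
1-\mu=\|g_0\|^2=:y^2,\qquad M=\int_0^\infty\|e_t\|^2dt.
$$

If $M=0$, then (C.1) gives $g_t=\psi$, and differentiating (C.2) gives $\psi=0$. Hence $M>0$.

**The bounds.** The triangle and Cauchy–Schwarz inequalities, applied to (C.1), give

$$
(1-y)^2\le\|g_0-\psi\|^2\le K\int dS\sum_{s\in S}|e_s(S\setminus s)|^2=KM. \tag{C.3}
$$

Inserting this in (5),

$$
G\le w(1-y^2)-\frac{(1-y)^2}K
=\frac{Kw^2}{1+Kw}-\Big(w+\frac1K\Big)\Big(y-\frac1{1+Kw}\Big)^2. \tag{C.4}
$$

A general state acts as a mixture of such states and the vacuum, for which $y=1$ and $M=0$. Averaging (C.4) and using concavity in $K$ proves (7). Averaging $1-y\le\sqrt{KM}$ proves (6), since the mean of $y$ is at most $\sqrt{1-\mu}$ and the mean of $\sqrt{KM}$ is at most $\sqrt{nM}$.

**The case of equality.** Put $\lambda=1/w$. To have $G=Kw^2/(1+Kw)$, we need $y=\lambda/(\lambda+K)$ and equality throughout (C.3). The first equality forces $g_0=y\psi$. The second forces the $K$ terms $e_s(S\setminus s)$ to coincide for almost every $S$. Therefore

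$$
e_t(S)=-\frac{\psi(S\cup t)}{\lambda+K}. \tag{C.5}
$$

If $t$ is the $j$th smallest point of $S\cup t$, there are $K-j$ points above it, and (C.1) becomes

$$
g_t(S\cup t)=\frac{\lambda+j}{\lambda+K}\,\psi(S\cup t). \tag{C.6}
$$

The differential form of (C.2) is $\partial_te_t(S)=\frac12e_t(S)+g_t(S\cup t)$. With (C.5) and (C.6), it reads

$$
\partial_{t_j}\psi=-\big(\lambda+j-\tfrac12\big)\psi,\qquad 0<t_1<\dots<t_K. \tag{C.7}
$$

This holds in the sense of distributions on a connected domain. Its only solution is $\psi\propto\exp[-\sum_j(\lambda+j-\frac12)t_j]$, which is (8).

Conversely, take this $\psi$, and define $e_t$ by (C.5) and $g_t$ by (C.1). Then $e_t(S)$ is continuous in $t$, vanishes at infinity and solves the differential equation between the points of $S$. It therefore solves (C.2). For this solution $y=\lambda/(\lambda+K)$ and $M=K/(\lambda+K)^2$, so $G=Kw^2/(1+Kw)$.

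## Appendix D. Bound for bright pulses

Put $\delta=w-G$, $\kappa=(1-\beta)w$ and $\varepsilon=n^{-1/2}$. In the variable $\tau=-nt$, the reversed experiment runs forward on $(-\infty,0]$ with decay rate $\varepsilon^2$. Regarding $q$ as a function of $\tau$, Eq. (5) becomes

$$
n\delta=\int_{-\infty}^0q\,d\tau+nw\,[1-q(0)]. \tag{D.1}
$$

We must show that $\liminf n\delta\ge C(\kappa)$. First take $N$-photon beam states, with $n=\beta N\to\infty$. We may pass to a subsequence on which $n\delta$ converges and is bounded by some $A$, since otherwise there is nothing to prove.

**Restriction to a finite interval.** Fix $L>0$ and $0<\eta<1$. Let $\Pi$ be the probability that the atom emits exactly one photon into $a_\perp$ during $[-L,0]$ and ends in $|g\rangle$. Define

$$
X_1=1-q(0),\qquad X_2=\int_{-L}^0q\,d\tau+nw\Pi .
$$

By (D.1), $X_1\to0$ and $X_2\le n\delta$. For any state, $\Pi$ is at most the mean number of photons emitted into $a_\perp$ in this interval, which is at most $(1-\beta)\varepsilon^2L$. Thus $X_2$ is the expectation of an operator of norm at most $2L$.

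By (D.1), there is an $L'\in[L,L+A/\eta]$ with $q(-L')\le\eta$. Consider the joint state, at time $-L'$, of the atom and the field that has not yet arrived. Projecting the atom on $|g\rangle$ changes this state by at most $2\sqrt\eta$ in trace norm. Resetting the remaining excited part to $|g\rangle$ adds at most $\eta$.

The resulting state is exactly that of an atom introduced in $|g\rangle$ at time $-L'$. Using primes for this modified experiment,

$$
X_1'\le3\sqrt\eta+o(1),\qquad X_2'\le n\delta+6L\sqrt\eta. \tag{D.2}
$$

We pass to a subsequence on which $L'$ converges.

**The limit of large photon number.** For a coherent beam of amplitude $\sqrt N z(\tau)$, the atom obeys

$$
\partial_\tau\rho=[z^*\sigma_--z\sigma_+,\rho]+\varepsilon^2\big(\sigma_-\rho\sigma_+-\tfrac12\{\sigma_+\sigma_-,\rho\}\big). \tag{D.3}
$$

Let $\Phi$ be the propagator of this equation with the term $(1-\beta)\varepsilon^2\sigma_-\rho\sigma_+$ subtracted. The photon-counting formula gives

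$$
nw\Pi=\kappa\int_{-L}^0d\tau\;\langle g|\,\Phi(0,\tau)\big[\sigma_-\,\big(\Phi(\tau,-L)\rho(-L)\big)\,\sigma_+\big]|g\rangle. \tag{D.4}
$$

Expand (D.3) and (D.4) in powers of the drive. By phase invariance only equal powers of $z$ and $z^*$ survive, so each $X_i'$ has the form $\sum_k\langle z^{\otimes k},Q_kz^{\otimes k}\rangle$.

The undriven propagators contract the trace norm, and commutation with $\sigma_\pm$ has norm at most $2$. The symmetric kernel $Q_k$ is therefore supported in $[-L',0]^{2k}$ and bounded by $(1+2L)4^k/(k!)^2$. It converges almost everywhere, and hence in Hilbert–Schmidt norm, to its value at $\varepsilon=0$.

This series is the normally ordered symbol of the operator that represents $X_i'$. In an $N$-photon state with normalized $k$-photon density matrices $\gamma_N^{(k)}$, we thus have

$$
X_i'=\sum_{k\le N}\frac{N!}{(N-k)!\,N^k}\,{\rm tr}\big(Q_k\gamma_N^{(k)}\big). \tag{D.5}
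$$

We now use the weak quantum de Finetti theorem [17]. It states that any sequence of bosonic $N$-particle states over a separable Hilbert space, with $N\to\infty$, has a subsequence and a probability measure $\nu$ on the unit ball such that

$$
{\rm tr}\big(Q\gamma_N^{(k)}\big)\to\int\langle z^{\otimes k},Qz^{\otimes k}\rangle\,d\nu(z)
$$

for every $k$ and every compact $Q$.

The terms of (D.5) are bounded by $(1+2L)(4L')^k/(k!)^2$. Dominated convergence gives $X_i'\to\int X_i(z)\,d\nu(z)$. Here $X_i(z)$ is computed from (D.3) and (D.4) at $\varepsilon=0$, and $\int|z|^2d\tau\le1$.

**The classical inequality.** At $\varepsilon=0$ the atom evolves by a matrix $R(\tau',\tau)\in SU(2)$, and

$$
X_2(z)=\int_{-L}^0q\,\big[1+\kappa|R_{gg}(0,\tau)|^2\big]\,d\tau.
$$

The final atomic state is at trace distance $\sqrt{X_1}$ from $|e\rangle$. Evolving both states back to $\tau$ gives $|R_{gg}|^2=|R_{ee}|^2\ge q(\tau)-\sqrt{X_1}$. Hence

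$$
X_2\ge J-L\sqrt{X_1},\qquad J=\int_{-L}^0(q+\kappa q^2)\,d\tau. \tag{D.6}
$$

Write $q=\sin^2x$ with $0\le x\le\pi/2$. The Schrödinger equation gives $|\dot x|\le|z|$. Define

$$
V(x)=\int_0^x\sin v\sqrt{1+\kappa\sin^2v}\;dv.
$$

Then $V(\pi/2)^2=C(\kappa)\le2$, $V(x)\le\sqrt2\sin^2x$ and $V(\pi/2)-V(x)\le\sqrt2\cos x$.

Choose $\tau_*\in[-L,0]$ with $q(\tau_*)\le J/L$. Since $\int|z|^2d\tau\le1$, the Cauchy–Schwarz inequality gives

$$
\sqrt J\ge V(x(0))-V(x(\tau_*))\ge\sqrt{C(\kappa)}-\sqrt2\,\big(\sqrt{X_1}+J/L\big).
$$

It follows that $J\ge C(\kappa)-4\sqrt{X_1}-4J/L$. With (D.6),

$$
X_2(z)\ge\frac{C(\kappa)}{1+4/L}-(L+4)\sqrt{X_1(z)}.
$$

Averaging over $\nu$ and using (D.2), we obtain

$$
\lim n\delta\ge\frac{C(\kappa)}{1+4/L}-(L+4)(3\sqrt\eta)^{1/2}-6L\sqrt\eta .
$$

Letting $\eta\to0$ and then $L\to\infty$ proves the claim for number states.

**General and classical states.** Let $\delta_N$ be the infimum of $\delta$ over $N$-photon beam states. Each $\delta_N$ is positive by (7). For any $0<C'<C(\kappa)$, there is therefore a constant $c_0>0$ with $\delta_N\ge C'/(\beta N+c_0)$ for all $N\ge0$. Different $N$ contribute independently, so Jensen's inequality gives $\delta\ge C'/(n+c_0)$ for every state.

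Finally, a mixture of coherent states produces the same state of the dipole mode as a suitably amplified mixture in a beam of any smaller overlap $\beta'$, with the same $n$. Such states obey $\liminf n\delta\ge C((1-\beta')w)$. Letting $\beta'\to0$ gives the classical bound $C(w)$.

## Appendix E. Optimal bright pulses

Keep the notation of Appendix D and fix $\eta>0$. Let $x(\tau)$ rise from $0$ to $x(0)=\pi/2$, with

$$
\dot x\propto(\sin^2x+\kappa\sin^4x+\eta)^{1/2},\qquad \int\dot x^2d\tau=1.
$$

This takes a finite time. Put $h_s=\sin^2x$ and $h_c=\cos^2x$. The equality case of the Cauchy–Schwarz inequality gives

$$
\int(h_s+\kappa h_s^2)\,d\tau\le\Big[\int_0^{\pi/2}(\sin^2x+\kappa\sin^4x+\eta)^{1/2}dx\Big]^2\xrightarrow[\eta\to0]{}C(\kappa). \tag{E.1}
$$

Extend $x$ by zero to earlier times, until $\|h_c\|>\|h_s\|$ on the resulting interval $[-L,0]$.

Prepare the beam in a state $\varphi$ displaced by the amplitude $\sqrt N\dot x$. Here $\varphi$ is a normalized finite superposition of coherent states with bounded amplitudes on $[-L,0]$, independent of $N$. The mean photon number is $N+O(\sqrt N)$, so using $n=\beta N$ does not affect (11).

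The displacement acts as a classical drive [16], producing the rotation $R=\exp[x(\sigma_--\sigma_+)]$. Put $\tilde\sigma=R^\dagger\sigma_-R$ and $dB=b\,d\tau$, with $b$ normalized in the variable $\tau$. In the rotated frame the propagator obeys

$$
d\tilde U=\big[\varepsilon(\tilde\sigma\,dB^\dagger-\tilde\sigma^\dagger dB)-\tfrac12\varepsilon^2\tilde\sigma^\dagger\tilde\sigma\,d\tau\big]\tilde U. \tag{E.2}
$$

We use the standard estimate for quantum stochastic integrals [11]. If $\Psi$ is an atomic vector times a coherent state of bounded amplitude, and the $A_i$ are bounded adapted processes, then

$$
\Big\|\int(A_1dB^\dagger+A_2dB+A_3d\tau)\Psi\Big\|^2\le{\rm const}\sum_i\int\|A_i\Psi\|^2d\tau.
$$

The constant depends only on $L$ and the amplitude.

Applied once to (E.2), this gives $(\tilde U-1)\Psi=O(\varepsilon)$, so $q=h_s+O(\varepsilon)$ uniformly. Applied again, it shows that the remainder after first order is $O(\varepsilon^2)$. Both statements extend to $\varphi$ by linearity.

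We have $R(0)|e\rangle=|g\rangle$, $\langle e|\tilde\sigma|g\rangle=-h_s$ and $\langle e|\tilde\sigma^\dagger|g\rangle=h_c$. Writing $b(h)=\int h\,b\,d\tau$, the amplitude for ending in $|g\rangle$ is

$$
-\varepsilon\,[\,b(h_c)+b^\dagger(h_s)\,]\varphi+O(\varepsilon^2).
$$

Since $a_\perp$ is empty, Eq. (D.1) gives

$$
n\delta\to\int h_s\,d\tau+w(1-\beta)\|h_s\|^2+w\beta\|\ell\varphi\|^2,\qquad \ell=a(h_c)+a^\dagger(h_s). \tag{E.3}
$$

For coherent light, take $\varphi$ to be the vacuum, so that $\|\ell\varphi\|=\|h_s\|$. Choosing $x$ with $w$ in place of $\kappa$, Eqs. (E.1) and (E.3) give the constant $C(w)$.

For quantum light the last term of (E.3) can be removed. On the real span of $h_c$ and $h_s$, let $T$ be $\|h_s\|/\|h_c\|$ times the reflection exchanging their directions. Then $T$ is symmetric, $Th_c=h_s$ and $\|T\|<1$. In a real orthonormal basis of this span, the squeezed state

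$$
\exp\Big(-\tfrac12\sum_{i,j=1}^2T_{ij}a_i^\dagger a_j^\dagger\Big)|0\rangle
$$

is normalizable, has finite number moments and is annihilated by $\ell$.

Finite superpositions of coherent states of these two modes approximate it in the graph norm of the number operator. We can therefore choose $\varphi$ with $\|\ell\varphi\|^2\le\eta$. Letting $N\to\infty$ and then $\eta\to0$, Eqs. (E.1) and (E.3) give $C((1-\beta)w)$. Together with Appendix D, this proves (11).
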